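\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oB}{\overline{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\rt}{\mathrm{rt}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}

\title[Multiscale differentials in positive genus]{Chow and Cohomology Rings of Moduli Spaces of Multiscale Differentials in Positive Genus}
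\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Devkota proved that the rational Chow and cohomology rings of the moduli space of multiscale differentials agree in genus 0. We determine exactly for which signatures this holds in genus 1, and show that it holds for only finitely many signatures of higher genus. For every signature of genus 1, we prove that the span of the boundary strata in the Chow ring maps isomorphically onto the ring of Hodge classes, and we describe the relations between the strata. The main idea is a relative form of the Chow-K\"unneth generation Property, which detects the boundary strata whose cusp forms survive in the moduli space.
\end{abstract}
\maketitle

\section*{Introduction}
Fix integers $\mu=(m_1,\ldots,m_n)$ with sum $2g-2$. The projectivized stratum of differentials with orders $\mu$ is compactified by the moduli stack of multiscale differentials $\overline{\cB}=\mathbb{P}\Xi\overline{\mathcal M}_{g,n}(\mu)$. This stack is smooth, its boundary has normal crossings, and its coarse space $\oB$ is projective \cite{bcggm,cghms}. We assume that $\oB$ is non-empty, but it may be disconnected. Chow and cohomology groups have rational coefficients.

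For $g=0$, Devkota \cite[Thm.~1]{dev24} proved that $CH^*(\oB)\cong H^*(\oB)$ and that this ring is generated by the boundary divisors. Our objective is to find the range of $(g,\mu)$ in which the isomorphism persists. In genus 1 the answer is expressed through partitions of the set $[n]$ of markings. For $I\subset[n]$ put $m_I=\sum_{i\in I}m_i$. We call $I$ \emph{positive}, \emph{neutral} or \emph{negative} according to the sign of $m_I+1$.

\begin{definition}\label{essential}
A block of a partition $\pi$ of $[n]$ is \emph{active} unless it is a singleton or a neutral triple. The partition is \emph{inessential} if it has a two-element block $P$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $P$ is neutral;
\item no other active block contains a pair with the same sign as $P$;
\item the only other active block is a triple of the opposite sign;
\item the other active blocks are exactly one pair of the opposite sign and one neutral quadruple.
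\end{enumerate}
Otherwise $\pi$ is \emph{essential}. In particular, a partition with no two-element block is essential.
\end{definition}

Let $|\pi|$ be the number of blocks, and let $d_\pi=\gcd(m_S:S\in\pi)\ge0$. For $d\geq1$ let $w(d)$ be the least weight of a nonzero cusp form for $\Gamma_1(d)$ (see \cite[Ch.~3]{ds}), and put $w(0)=11$:
\[
\begin{array}{c|cccccccc}
d&0&1&2&3&4&5,6&7,8,9,10,12&11\text{ or }\ge13\\ \hline
w(d)&11&12&8&6&5&4&3&2
\end{array}
\]
A \emph{boundary stratum} will mean an irreducible component of the closed locus $D_\Gamma$ attached to an enhanced level graph $\Gamma$, the trivial graph included. Let $R^*(\oB)\subset CH^*(\oB)$ be the span of the boundary strata.

\begin{theorem}\label{main}
Let $g=1$.
\begin{enumerate}
\item For every $\mu$, the space $R^*(\oB)$ is a subring, and the cycle class map induces an isomorphism $R^*(\oB)\otimes\C\cong\bigoplus_pH^{p,p}(\oB)$.
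\item The following are equivalent:
\begin{enumerate}[(i)]
\item the cycle class map $CH^*(\oB)\to H^*(\oB)$ is an isomorphism, and both rings are spanned by the boundary strata;
\item $H^{p,q}(\oB)=0$ for $p\neq q$;
\item $|\pi|<w(d_\pi)$ for every essential partition $\pi$ of $[n]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (iii) holds for infinitely many signatures with $n=3$, and for finitely many others, which have up to eleven marked points (Corollary~\ref{cases}). Unlike in genus 0, boundary strata cannot always be replaced by products of boundary divisors (Example~\ref{notdivisors}). In higher genus we have:

\begin{theorem}\label{higher}
Let $g\ge2$. If the cycle class map of $\oB$ is surjective, then $g\le8$, $n\le28$ and $|m_i|\le12$ for all $i$.
\end{theorem}

Together with \cite{dev24}, these theorems decide whether $CH^*(\oB)\cong H^*(\oB)$ for all but finitely many pairs $(g,\mu)$. We do not settle the remaining pairs, which have $2\le g\le 8$, and we do not classify the genus 1 signatures for which divisors generate the ring. We also extend the description of the relations in \cite{dev24} to genus 1.

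\begin{theorem}\label{relations}
Let $g=1$. The $k$-dimensional boundary strata satisfy the same linear relations in $CH^*(\oB)$ and in $H^*(\oB)$. These are spanned by the relations that hold in the homology of a single boundary stratum of dimension $k+1$ or $k+2$.
\end{theorem}

The closest earlier work is \cite{dev26}. Following Petersen's treatment of $\overline{\mathcal M}_{1,n}$ \cite{pet}, it proves the surjectivity in Theorem~\ref{main}(1) for the component of rotation number one. It leaves injectivity open \cite[Rem.~1.6]{dev26}. The cohomological part of Theorem~\ref{relations} is \cite[Question~1.3]{dev26}, answered there for certain signatures with at most four nonzero entries. In higher genus, Devkota and Lee \cite{dl} prove that the Chow and cohomology rings are tautological for holomorphic hyperelliptic strata and for various strata of genus 3. Devkota and Grushevsky \cite{dg} construct odd cohomology for most strata with a zero of order at least 9 and for most holomorphic strata of genus at least 6. Theorem~\ref{higher} adapts their method. Their bounds are better where they apply; what we add is finiteness over all signatures.

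The proof in genus 0 shows that every boundary stratum has the Chow-K\"unneth generation Property (CKgP) of \cite{cl}. As noted in \cite{dev24}, this breaks down in genus 1, where modular curves of large genus lie in the boundary. Such a stratum need not contribute to $\oB$, however. We therefore apply the CKgP relative to the space of configurations of points on an elliptic curve. This splits the locus of curves with rational tails, as a motive, into Kuga--Sato spaces. We then compute the relevant multiplicities with Stanley's local $h$-polynomials \cite{sta}.

Section~\ref{prelim} collects background, and Section~\ref{strata} describes the boundary strata in genus 1. Theorem~\ref{main}(1) and Theorem~\ref{relations} are proved in Section~\ref{cohomology}, Theorem~\ref{main}(2) in Section~\ref{classification}, and Theorem~\ref{higher} in Section~\ref{highergenus}.

\section{Preliminaries}\label{prelim}
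\subsection{Enhanced level graphs and multiscale differentials}\label{msd}
We work over $\C$ and recall the following from \cite{bcggm,cghms,cmz}. Let $\Gamma$ be an enhanced level graph with enhancements $\kappa_e$. Its codimension is the number of level passages plus the number of horizontal edges.

A point of the open stratum $D_\Gamma^o$ is represented by a stable curve with dual graph $\Gamma$, differentials $\omega_v$ on its components with the prescribed orders, and prong-matchings. In local coordinates $x,y$ on the upper and lower branches of a node $e$, the differentials have leading terms $c^+x^{\kappa_e}dx/x$ and $c^-y^{-\kappa_e}dy/y$. A prong-matching is a tensor $\sigma_e=s_e\,dx\otimes dy$ with
\begin{equation}\label{prong}
s_e^{\kappa_e}=-c^+/c^-.
\end{equation}
At a horizontal node $\kappa_e=0$, and \eqref{prong} says that the residues are opposite. There we add an arbitrary auxiliary tensor $\sigma_e\ne0$.

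The Global Residue Condition (GRC) applies to each connected component of $\Gamma_{>i}$ that has no marked pole. It asks that the residues at the lower ends of the edges joining this component to level $i$ sum to zero.

Let $\ell_i$ be the least common multiple of the enhancements crossing the $i$-th level passage. The torus $(\C^*)^{\codim\Gamma}$ acts on the above data as follows. The coordinate of a horizontal edge rescales its $\sigma_e$. The coordinates $t_i$ of the level passages multiply a vertical $\sigma_e$ by
\begin{equation}\label{monomial}
\prod_{i\text{ crossed by }e}t_i^{\ell_i/\kappa_e}
\end{equation}
and rescale the levels so that \eqref{prong} is preserved. The coarse space of $D_\Gamma^o$ is the quotient by this torus, by isomorphisms, and by simultaneous scaling of all $\omega_v$. The same monomials express the smoothing parameters of the nodes in local equations of the boundary branches.

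The exponent matrix of these monomials has rank $\codim\Gamma$. Indeed, a linear relation between the level passages gives a function on the levels that takes equal values at the ends of every edge, and $\Gamma$ is connected.

\subsection{The CKgP, weights and relative motives}\label{tools}
A space $X$ has the CKgP if $CH_*(X)\otimes CH_*(W)\to CH_*(X\times W)$ is surjective for every $W$ of finite type stratified by quotient stacks. The property passes to open subsets, affine bundles, finite unions, proper images and coarse spaces, and from a coarse space to its stack. For a smooth proper Deligne--Mumford stack, it implies that the cycle class map is an isomorphism \cite[\S3]{cl}.

For a mixed Hodge structure $H$, let $\sT^cH$ be the part of $\mathrm{Gr}^W_{2c}H\otimes\C$ of type $(c,c)$. This is an exact functor. We use the standard fact that the lowest weight part of Borel--Moore homology maps surjectively under proper surjections and under restriction to open subsets.

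We also use the category of relative Chow motives over a base $\cA$, due to Corti and Hanamura \cite{ch}. A smooth $X$ with a proper map $f:X\to\cA$ defines an object $h(X)$. Morphisms are given by $CH_*(X\times_\cA X')$, and one adjoins Tate twists and images of projectors. Morphisms act on the groups $CH_*(X\times W)$ compatibly with exterior products, on the mixed Hodge structure $H^*(X)$, and on $Rf_*\Q$. The construction uses only proper pushforward and refined Gysin maps. With rational coefficients it therefore applies to Deligne--Mumford stacks \cite{vis}.

\subsection{Kuga--Sato spaces}
Let $Y$ be the open modular curve of a congruence subgroup, regarded as a stack. A \emph{Kuga--Sato space} is a fiber power $K=\cE_Y^m$ of its universal elliptic curve. A vector $v\in\Z^m$ defines a homomorphism $v:K\to\cE_Y$. Let $\Theta^*(K)\subset CH^*(K)$ be the subring generated by the classes $\theta_v=v^*[0]$, and put $V=\Q^m$. The next lemma is essentially classical.

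\begin{lemma}\label{ks}
\begin{enumerate}
\item $\Theta^*(K)$ is a quadratic algebra, and $\Theta^1(K)\cong\Sym^2V$ via $\theta_v\mapsto v^2$. The cycle class map identifies $\Theta^c(K)\otimes\C$ with $\sT^cH^{2c}(K)$.
\item For a torsion section $t$ we have $v^*[t]=\theta_v$. If $t_1,\dots,t_r$ are torsion sections, every component of $\{v_1=t_1,\ldots,v_r=t_r\}$ has class in $\Theta^*(K)$.
\item $\sT^cH^{2c-1}(K)$ is spanned by the classes $d\log u\cdot\theta$, where $u$ is a unit on $Y$ and $\theta\in\Theta^{c-1}(K)$.
\item If $Y$ has a nonzero cusp form of weight $j+1$, with $1\le j\le m+1$, then $W_jH^j(K)$ has a nonzero part of type $(j,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb V_a$ be the $a$-th symmetric power of the standard local system on $Y$. The cohomology of the fibers of $K\to Y$ is a sum of local systems $\mathbb V_a(-i)$ in degree $a+2i$, and the Leray spectral sequence degenerates. By Eichler--Shimura theory \cite{zuc}, $H^1(Y,\mathbb V_a)$ has types $(a+1,0)$ and $(0,a+1)$, given by the cusp forms of weight $a+2$, and type $(a+1,a+1)$. This proves (4).

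For the last type, the weight exceeds the degree by $a+1$. Hence
\[
\sT^cH^{2c}(K)=\textstyle\bigwedge^{2c}(V\otimes\C^2)^{SL_2},\qquad
\sT^cH^{2c-1}(K)=\sT^1H^1(Y)\otimes\sT^{c-1}H^{2c-2}(K).
\]

The Hodge class vanishes in $CH^1(Y)$, so $[0]$ restricts to zero on the zero section. Thus $\theta_v^2=0$, and $v\mapsto\theta_v$ is a quadratic form by the theorem of the cube. We obtain maps
\[
\Sym^*(\Sym^2V)/\big((v^2)^2:v\in V\big)\twoheadrightarrow\Theta^*(K)\to\textstyle\bigwedge^*(V\otimes\Q^2)^{SL_2}.
\]
The composite is a map of polynomial functors of $V$, so it can be tested on multilinear parts. There the source is spanned by perfect matchings, modulo the three-term relation. The first and second fundamental theorems of invariant theory for $SL_2$ say that the composite is an isomorphism. This proves (1). The Manin--Drinfeld theorem \cite{dri} says that degree zero divisors supported on the cusps are torsion. So $\sT^1H^1(Y)$ is spanned by units, which gives (3).

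For (2), the class $[t]-[0]$ is pulled back from $Y$ and vanishes on the zero section, so it is zero. After a finite cover of $Y$ and a change of basis of $\Z^m$, each component in question is defined by setting some coordinates equal to torsion sections. Its class is then a product of classes $\theta_v$, and we push forward.
\end{proof}

\section{Irreducible components of boundary strata}\label{strata}
Until Section~\ref{highergenus} we assume $g=1$. Let $\cB^{\rt}\subset\overline{\cB}$ be the open locus where the dual graph is a tree, and let $\cB^\infty$ be its complement. For a boundary stratum $Z$ with graph $\Gamma$, put $Z^o=Z\cap D_\Gamma^o$ and $Z^{\rt}=Z\cap\cB^{\rt}$. We call $Z$ a \emph{tree stratum} if $\Gamma$ is a tree, and \emph{cuspidal} otherwise.

Let $\cA=\cE^{n-1}$ be the stack of smooth genus 1 curves with $n$ points $x_i$ that may coincide. Contracting the rational tails gives a proper morphism
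\[f:\cB^{\rt}\to\cA.\]
For a partition $\pi$ with $k$ blocks, let $\cA_\pi\subset\cA$ be the locus where the points in each block coincide and $\sum m_ix_i\sim0$. If $d_\pi=0$, then $\cA_\pi=\cE^{k-1}$. Otherwise, completing $(m_S/d_\pi)_{S\in\pi}$ to a basis of the lattice of integer vectors with sum zero gives
\begin{equation}\label{flats}
\cA_\pi\cong\cE[d_\pi]\times_{\mathcal M_{1,1}}\cE^{k-2}=\coprod_{N\mid d_\pi}\cE^{k-2}_{Y_1(N)}.
\end{equation}

A \emph{flat} is a component $F$ of some $\cA_\pi$. Its \emph{type} is the partition recording which points coincide at its generic point, and $F^o\subset F$ is the open set where no further points coincide. A component in \eqref{flats} has type $\pi$ unless $N=1$ and exactly two blocks have nonzero sum. In that case those two blocks collide, and all block sums of the type are zero.

On a flat $F$, the difference $x_i-x_j$ is a homomorphism $v_{ij}$ plus a torsion section. So the diagonal $\Delta_{ij}\subset\cA$ restricts to $\theta_{v_{ij}}$. The $v_{ij}$ span $V$ and satisfy $v_{ij}+v_{jl}=v_{il}$, so their squares span $\Sym^2V$. Therefore $\Theta^*(F)$ is generated by the restrictions of the diagonals, and $\Theta^1(F)$ is spanned by the components of the divisor $F\setminus F^o$. By Lemma~\ref{ks}(2), every flat inside $F$ has class in $\Theta^*(F)$.

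A tilde will denote base change along $Y(12)\to\mathcal M_{1,1}$. On $Y(12)$ the Hodge bundle is trivialized by the square of the Dedekind eta function.

\begin{proposition}\label{param}
Let $Z$ be a boundary stratum with graph $\Gamma$.
\begin{enumerate}
\item If $Z$ is a tree stratum, then $f(Z^o)=F_Z^o$ for a flat $F_Z$. The coarse space of $\widetilde Z^o$ is $\widetilde F_Z^o\times Q$, where the product of $Q$ with a torus is the complement of a hyperplane arrangement.
\item Let $F$ be a flat of type $\pi$ with $d_\pi\ne0$. Every enhanced level tree that induces $\pi$ at its genus 1 vertex is the graph $\Gamma$ of exactly one stratum with $F_Z=F$. For this stratum,
\[Q\cong(\C^*)^{|E(\Gamma)|-\codim\Gamma}\times\prod_{v\text{ rational}}M_{0,\val(v)}.\]
\item If $Z$ is cuspidal, there is a finite surjection from a variety $Q$ onto the coarse space of $Z^o$, where the product of $Q$ with a torus is a toric arrangement complement times a hyperplane arrangement complement.
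\end{enumerate}
\end{proposition}
\begin{proof}
The \emph{core} of $\Gamma$ is its genus 1 vertex or its unique cycle. For a vertex $v$ outside the core, let $e_v$ be the edge from $v$ towards the core, and call its other end the parent of $v$. Let $I_v$ be the set of markings that $e_v$ separates from the core. The differential on the parent has order $m_{I_v}$ at this node. So $v$ lies below, level with, or above its parent according as $I_v$ is positive, neutral or negative.

\emph{The tails.} Trivialize the cotangent lines of the core at the attaching points as follows. If the core is smooth, use the invariant differential fixed over $Y(12)$. If it is a cycle, orient it, choose coordinates $z$ that put the nodes of the cycle at $0$ and $\infty$, and use $dz/z$.

Moving outwards, each remaining component has a coordinate $z_v$ with a pole at $e_v$, unique up to translation, for which $s_{e_v}=1$. Here $s_{e_v}$ is computed with $d(1/z_v)$ and the trivialization on the parent, and $dz_v$ is the trivialization for the next step. Equation \eqref{prong} then determines $\omega_v$. So the data outside the core, before imposing the GRC, are parametrized by
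\[U'=\prod_v\mathrm{Conf}_{\val(v)-1}(\C)/\text{translations}\ \cong\ \prod_v\big(\C^*\times M_{0,\val(v)}\big).\]
Rescaling $\sigma_{e_v}$ rescales the configurations at $v$ and beyond. This identifies the torus that rescales these $\sigma_e$ with $\prod_v\C^*$.

\emph{The GRC.} Let $\Lambda$ be a component of $\Gamma_{>i}$ with no marked pole. The orders at its legs and at the edges leaving it are non-negative and sum to $2g(\Lambda)-2$. Hence $\Lambda$ contains the core and all these orders vanish. It follows that $m_{I_v}=0$ for each vertex $v$ outside the core that is in $\Lambda$ or adjacent to it. Also, the differential on the core is a constant multiple $\lambda$ of the trivializing differential. In particular, the GRC is vacuous in case (2).

For such a vertex $v$, equation \eqref{prong} gives inductively
\[\omega_v=\lambda\prod_j(z_v-z_{v,j})^{a_j}dz_v,\qquad \sum_ja_j=0.\]
The residue at $e_v$ is $\lambda\sum_ja_jz_{v,j}$. Thus the GRC cuts out a linear section $U\subset U'$, which is empty or a hyperplane arrangement complement.

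\emph{The quotient.} If a subvariety $P$ of a torus is invariant under a subtorus $T$, then $P\cong T\times P/T$, because $T$ is a direct factor. The differences $z_{v,j}-z_{v,j'}$ embed $U$ in a torus, and $(\C^*)^{\codim\Gamma}$ acts through a subtorus $T$. When $\Gamma$ is a tree, $\dim T=\codim\Gamma$ by \S\ref{msd}. Taking $Q=U/T$ proves (1) and (2).

On a component of a cycle, write $\omega_v=\lambda_vz^{b_v}\prod_j(1-z/y_j)^{a_j}dz/z$. Its leading coefficients at $0$ and $\infty$ are monomials in $\lambda_v$ and the $y_j$, up to sign. So along the cycle, the equations \eqref{prong} are binomial in the variables $\lambda_v,y_j,s_e$. They define a disjoint union of translated subtori, from which we remove the loci $y_j=y_{j'}$ for points on the same component. Let $P$ be a connected component of the product of this space with $U$. Changing the coordinates $z$, scaling all differentials, and the torus of \S\ref{msd} act on all our variables by characters, hence through a subtorus $T$. The remaining identifications come from the finite group $\mathrm{Aut}(\Gamma)$. Taking $Q=P/T$ proves (3).
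\end{proof}

\begin{corollary}\label{generation}
\begin{enumerate}
\item For a tree stratum $Z$ and any $W\to F_Z^o$, the flat pullback $CH_*(W)\to CH_*(W\times_{F_Z^o}Z^o)$ is surjective.
\item The space $\cB^\infty$ has the CKgP, and its Chow groups are spanned by boundary strata.
\end{enumerate}
\end{corollary}
\begin{proof}
In Proposition~\ref{param}, the product of $Q$ with a torus is open in an affine space. Hence $CH_*(W)\to CH_*(W\times Q)$ is surjective for all $W$. Push forward along the finite covers, and use the localization sequence for (2).
\end{proof}

For a tree stratum $Z$, write $j_Z:Z^{\rt}\to\cB^{\rt}$ for the inclusion and $f_Z:Z^{\rt}\to F_Z$ for the restriction of $f$.

\begin{lemma}\label{products}
The stack $Z^{\rt}$ is smooth. The span of the boundary strata in $CH^*(Z^{\rt})$ contains both $j_Z^*R^*(\oB)$ and $f_Z^*\Theta^*(F_Z)$. Moreover, $R^*(\oB)$ is a ring.
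\end{lemma}
\begin{proof}
The edges of a tree are labelled by the sets $I_v$. Distinct boundary branches through a point of $\cB^{\rt}$ retain distinct sets of edges, so they belong to distinct divisors. Thus the boundary of $\cB^{\rt}$ has simple normal crossings, and $Z^{\rt}$ is smooth.

We claim that every boundary divisor restricts to zero in $CH^1(Z^o)$. Only divisors containing $Z$ matter. By the rank statement in \S\ref{msd}, near $Z^o$ these are rational combinations of pullbacks of the divisors $\delta_{I_v}\subset\overline{\mathcal M}_{1,n}$. On the open stratum $\mathcal M_{1,k}\times\prod M_{0,\val(v)}$, the class $\delta_{I_v}$ restricts to minus a sum of two $\psi$-classes, and these vanish. This proves the claim.

Applying the claim to every stratum inside $Z$, we see that multiplication by a boundary divisor preserves the span of the strata. By the excess intersection formula, $j_Z^*[Z']$ is a sum of strata multiplied by boundary divisors. Also, $f^*\Delta_{ij}$ is supported on the boundary. This proves the second assertion. The last one follows from it and Corollary~\ref{generation}(2).
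\end{proof}

The same argument removes $\psi$-classes from decorated strata. So $R^*(\oB)$ is the tautological ring of \cite{cmz}, in the largest version, which is the one used in \cite{dev26}.

\section{Computation of the ring of Hodge classes}\label{cohomology}
In this section cycles may have complex coefficients. This is harmless, since our statements concern ranks of rational linear maps.

\subsection{Generators and relations in cohomology}
As in \cite{pet,dev24,dev26}, we examine the weights of the open strata. The new point is the vanishing in odd degree, which comes from the fact that $\Theta^*$ is quadratic.

\begin{lemma}\label{weights}
For every boundary stratum $Z$,
\[\sT^cH^{2c}(Z^o)=0\quad(c\ge1),\qquad\sT^cH^{2c-1}(Z^o)=0\quad(c\ge3).\]
If $Z$ is cuspidal, the second group also vanishes for $c=2$, and $H^1(Z^o)$ is spanned by logarithmic differentials of units.
\end{lemma}
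\begin{proof}
For the complement of a toric or hyperplane arrangement, $H^i$ is of type $(i,i)$ (see \cite{dup}). Its $H^1$ is spanned by units, as for any open subset of affine space. Both properties survive removing a torus factor and passing to a normal finite image, where one takes norms of units. This settles the cuspidal case.

For tree strata, Proposition~\ref{param}(1) and the K\"unneth formula reduce us to proving the two vanishing statements for $K^o$, where $K$ is a component of $\widetilde F_Z$. Put $\Theta=\Theta^*(K)\otimes\C$, and let $D_1,\ldots,D_r$ be the components of $D=K\setminus K^o$. Their classes span $\Theta^1$, so $\Theta^{>0}$ restricts to zero on $K^o$. With Lemma~\ref{ks}(1) this gives the first statement.

Next consider the exact sequence
\[\sT^cH^{2c-1}(K)\to\sT^cH^{2c-1}(K^o)\to\sT^cH^{2c}_D(K)\to\Theta^c.\]
Summed over $c$, it is a sequence of $\Theta$-modules. Let $C=\bigoplus_c C^c$ be the cokernel of the first map. It is annihilated by $\Theta^{>0}$. By Lemma~\ref{ks}(3), the first map is zero for $c\ge2$.

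Each $D_a$ is a Kuga--Sato space, and $\Theta^*(K)\to\Theta^*(D_a)$ is surjective because both rings are generated by diagonals. So the free module $\Theta^{\oplus r}$, with generators in degree one, surjects onto $\bigoplus_c\sT^cH_D^{2c}(K)$. Hence $C$ is a quotient of
\[\ker\big(\Theta^{\oplus r}\to\Theta,\ (\theta_a)\mapsto\textstyle\sum_a\theta_a[D_a]\big).\]
Since $\Theta$ is quadratic and the $[D_a]$ span $\Theta^1$, this kernel is generated in degrees at most two. Therefore $C^c=0$ for $c\ge3$.
\end{proof}

\begin{proposition}\label{homology}
Let $W\subset\oB$ be a union of boundary strata.
\begin{enumerate}
\item $\sT^{-k}H_{2k}(W)$ is spanned by the $k$-dimensional strata in $W$.
\item The relations between them are spanned by those that hold in the homology of a single stratum $Z\subset W$ of dimension $k+1$ or $k+2$.
\item If all strata in $W$ are cuspidal, these relations hold in $CH_k(W)$.
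\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the number of strata, as in \cite{tot}. Choose $Z$ with $Z^o$ open in $W$, and put $W'=W\setminus Z^o$ and $c=\dim Z-k$. Poincar\'e duality on $Z^o$ gives the exact sequence
\[\sT^cH^{2c-1}(Z^o)\xrightarrow{\partial}\sT^{-k}H_{2k}(W')\to\sT^{-k}H_{2k}(W)\to\sT^cH^{2c}(Z^o).\]
The two middle terms are subspaces of the homology, since $-2k$ is the lowest weight. Part (1) follows from Lemma~\ref{weights}.

Let $z$ be a relation in $W$. Restricting to $Z^o$ shows that $z$ is supported on $W'$, where its class is $\partial\xi$ for some $\xi$. The map $\partial$ factors through $\sT^{-k}H_{2k}(Z\setminus Z^o)$. By (1), $\partial\xi$ is therefore represented by a combination $z'$ of strata that is homologous to zero in $Z$. By Lemma~\ref{weights} we may take $z'=0$ unless $c\in\{1,2\}$. If $Z$ is cuspidal, we may take $z'$ to be a combination of divisors of rational functions on $Z$. Now $z-z'$ is a relation in $W'$, and (2) and (3) follow by induction.
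\end{proof}

\subsection{A relative decomposition of the diagonal}
\begin{proposition}\label{decomposition}
\begin{enumerate}
\item There are correspondences $\alpha_Z$ over $\cA$ from $\cB^{\rt}$ to $F_Z$, indexed by the tree strata, such that
\[\mathrm{id}_{\cB^{\rt}}=\sum_Zj_{Z*}f_Z^*\circ\alpha_Z=\sum_Z{}^t\alpha_Z\circ f_{Z*}j_Z^*.\]
\item There are integers $e_{F,i}\ge0$ and an isomorphism of motives over $\cA$
\[h(\cB^{\rt})\cong\bigoplus_{F\text{ flat}}\ \bigoplus_ih(F)(-i)^{\oplus e_{F,i}}.\]
\end{enumerate}
\end{proposition}
\begin{proof}
Stratify $\cB^{\rt}\times_\cA\cB^{\rt}$ by the pieces $\cB^{\rt}\times_\cA Z^o$. By Corollary~\ref{generation}(1), a class on such a piece is pulled back from $\cB^{\rt}\times_\cA F_Z^o$. Extend the latter class to $\alpha\in CH_*(\cB^{\rt}\times_\cA F_Z)$. The composite $j_{Z*}f_Z^*\circ\alpha$ is represented by the refined pullback of $\alpha$ to $\cB^{\rt}\times_\cA Z^{\rt}$, which restricts to the given class. By localization, such composites span $CH_*(\cB^{\rt}\times_\cA\cB^{\rt})$. Applying this to the diagonal and transposing proves (1).

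Thus $h(\cB^{\rt})$ is a summand of a finite sum of objects $h(F)(-i)$. A flat is an irreducible closed substack of $\cA$, so each of these objects has endomorphism ring $CH^0(F)=\Q$. Part (2) follows from the Krull--Schmidt theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and Theorem~\ref{relations}]
By Lemma~\ref{products} and Proposition~\ref{homology}, it remains to prove injectivity. Let $z$ be a combination of $k$-dimensional strata that is homologous to zero.

For each tree stratum $Z$, the class $j_Z^*z$ is a combination of strata by Lemma~\ref{products}. So $f_{Z*}j_Z^*z$ is a combination of flats and lies in $\Theta^*(F_Z)$. It is homologically trivial, hence zero by Lemma~\ref{ks}(1). By Proposition~\ref{decomposition}(1), $z$ vanishes in $CH_k(\cB^{\rt})$. By Corollary~\ref{generation}(2), we may therefore assume that $z$ is a combination of cuspidal strata.

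The class of $z$ in $H_{2k}(\cB^\infty)$ is now the boundary of some $\xi\in\sT^cH^{2c-1}(\cB^{\rt})$, where $c=\dim\oB-k$. By Proposition~\ref{decomposition}(1) and Lemma~\ref{ks}(3), $\xi$ is a combination of classes $j_{Z*}f_Z^*(d\log u\cdot\theta)$. By Lemma~\ref{products}, it is then a combination of classes $j_{Z'*}(d\log u)$, where $u$ is a unit on $Z'^{\,\rt}$.

The boundary of such a class is the divisor of $u$ on $Z'$. This is a combination of cuspidal strata and is rationally trivial in $\oB$. After subtracting these divisors, $z$ is homologous to zero in $\cB^\infty$. It is then rationally trivial by Proposition~\ref{homology}(3).
\end{proof}

\section{Signatures with isomorphic Chow and cohomology rings}\label{classification}
We need to know which flats occur in Proposition~\ref{decomposition}(2), and which flats have the CKgP.

\subsection{The flats that occur}
Put $e_F(q)=\sum_ie_{F,i}q^i$.

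\begin{proposition}\label{occur}
Let $F$ be a flat of type $\pi$ with $d_\pi\ne0$. Then $e_F\ne0$ if and only if $\pi$ is essential.
\end{proposition}

We identify a dual tree, rooted at its genus 1 vertex, with the family $\tau$ of the sets $I_v$. These sets have at least two elements, and any two are nested or disjoint. Let $\pi_\tau$ be the partition into the maximal members of $\tau$ and the remaining singletons. Write $\pi'\le\pi$ if $\pi'$ refines $\pi$. If $\pi_\tau\le\pi$ and $S\in\pi$, let $p_\tau(S)$ be the number of blocks of $\pi_\tau$ in $S$. Define
\[
h_\tau=\sum_\Gamma(q-1)^{|\tau|-\codim\Gamma},\qquad L_\tau=\sum_{\tau'\subset\tau}(-1)^{|\tau\setminus\tau'|}h_{\tau'},
\]
where $\Gamma$ runs over the level structures on $\tau$.

Given edge lengths in $\mathbb R_{\ge0}^\tau$, put the root at height zero and descend with slope $m_I+1$ along the edge $I$. The ordering of the vertices by height subdivides $\mathbb R_{\ge0}^\tau$ into simplicial cones. The interior cones correspond to the level structures $\Gamma$ and have dimension $\codim\Gamma$. By reciprocity for triangulated balls, $h_\tau$ is the $h$-polynomial of the resulting triangulation of a simplex. So $L_\tau$ is its local $h$-polynomial, which has non-negative coefficients by Stanley's theorem \cite{sta}.

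\begin{lemma}\label{criterion}
In the situation of Proposition~\ref{occur}, $e_F\neq0$ if and only if there is a tree $\tau$ with
\begin{equation}\label{witness}
\pi_\tau\le\pi,\qquad L_\tau\ne0,\qquad p_\tau(S)\ne2\ \text{ for all }S\in\pi.
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in F^o$. For each $\pi'\le\pi$, exactly one component of $\cA_{\pi'}$ contains $x$. Its type is $\pi'$, since otherwise all block sums of $\pi$ would vanish. These are all the flats through $x$.

Take stalks at $x$ in Proposition~\ref{decomposition}(2). This shows that $H^*(f^{-1}(x))$ is spanned by restrictions of algebraic classes, so it is pure of Tate type. Its Poincar\'e polynomial, with $q$ in degree two, is
\[P_\pi=\sum_{F'\ni x}e_{F'}.\]
By purity, $P_\pi$ can also be computed by adding the virtual Poincar\'e polynomials $[\,\cdot\,]$ of the strata of the fiber. Proposition~\ref{param}(2) gives
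\[P_\pi=\sum_{\sigma:\ \pi_\sigma=\pi}h_\sigma\prod_{v\in\sigma}[M_{0,\val(v)}].\]
Put $b_1=1$, $b_p=[\overline M_{0,p+1}]$ for $p\ge2$, and $b_\tau=\prod_{v\in\tau}[\overline M_{0,\val(v)}]$. Substituting $h_\sigma=\sum_{\tau\subset\sigma}L_\tau$ and summing first over $\sigma$ yields
\[P_\pi=\sum_{\tau:\ \pi_\tau\le\pi}L_\tau b_\tau\prod_{S\in\pi}b_{p_\tau(S)}.\]

Yuzvinsky's basis \cite{yuz} writes $b_p$ as a sum over rooted forests with $p$ labelled leaves, in which each vertex with $r\geq2$ children contributes the factor $q+\dots+q^{r-2}$. Let $\phi_p$ be the sum over the connected forests. Then $\phi_p$ has non-negative coefficients and vanishes only for $p=2$. Also $b_p=\sum_\rho\prod_{S\in\rho}\phi_{|S|}$, summed over the partitions $\rho$ of $[p]$. Hence
\[P_\pi=\sum_{\pi'\le\pi}E_{\pi'},\qquad\text{where }\ E_{\pi'}=\sum_{\tau:\ \pi_\tau\le\pi'}L_\tau b_\tau\prod_{S\in\pi'}\phi_{p_\tau(S)}.\]
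Comparing the two expressions for $P_\pi$, induction on $\pi$ gives $e_F=E_\pi$. Every term of $E_\pi$ has non-negative coefficients, and the lemma follows.
\end{proof}

\begin{lemma}\label{localh}
\begin{enumerate}
\item If $\tau$ has a neutral member, then $L_\tau=0$.
\item If $\tau$ consists of $a$ positive and $b$ negative sets, all disjoint, then $L_\tau\ne0$ exactly when $a\ne1$ and $b\ne1$.
\item Suppose $\tau$ has no neutral member, and let $P$ be a pair that is maximal in $\tau$. If no other member has the sign of $P$, then $L_\tau=0$. If the only other such member is a pair $T$, then $L_\tau=qL_{\tau\setminus\{P,T\}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contracting a horizontal edge does not change $h$, which gives (1).

In (2), the vertices above the root and those below it are ordered independently. The triangulation is the join of two barycentric subdivisions. So $L_\tau$ is a product of two polynomials that count the derangements of $a$ and of $b$ letters \cite{sta}.

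For (3), say $P$ is positive, and let $\tau'\subset\tau\setminus\{P\}$. We insert $P$ below the root in a level structure on $\tau'$. The only other vertex that can lie below the root is $T$. If there is no such vertex, then $P$ forms a new level and contributes the factor $1$. If $T$ lies below the root, then $P$ is level with $T$, above it or below it, and contributes $(q-1)+2$. The level structures of this second kind contribute $h_{\tau'\setminus\{T\}}$ to $h_{\tau'}$. Hence $h_{\tau'\cup\{P\}}-h_{\tau'}$ equals $qh_{\tau'\setminus\{T\}}$ if $T\in\tau'$, and is zero otherwise. Now take the alternating sum over $\tau'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{occur}]
Consider a set with at least two elements. If its two largest orders sum to at most $-1$, the remaining orders are negative. If its two smallest orders sum to at least $-1$, the remaining orders are non-negative. So a positive or negative set contains a pair of its own sign, and a neutral set with at least three elements contains a positive pair.

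\emph{Inessential partitions.} Suppose $\tau$ satisfies \eqref{witness}. Then $\tau$ contains every two-element block of $\pi$, and it has no neutral member. It also contains no subset of a block that is a neutral triple, since that would give $p_\tau(S)=2$. We rule out the four cases of Definition~\ref{essential}.

Case (a) is excluded at once. In case (b), $P$ is the only member of $\tau$ with its sign, contrary to Lemma~\ref{localh}(3). In case (c), that lemma forces $\tau$ to contain a pair $T$ with the sign of $P$, lying in the triple $S$. Then $S\in\tau$, because $p_\tau(S)\ne2$. So $\tau=\{P,S,T\}$ and $L_\tau=qL_{\{S\}}=0$. In case (d), the quadruple $S$ has $p_\tau(S)\ge3$, so it contains at most one member of $\tau$. One of the two pairs is then alone in its sign, and $L_\tau=0$.

\emph{Essential partitions.} Call an active block with at least three elements \emph{large}. A large block \emph{offers} itself if it is not neutral. If it has at least four elements, it also offers each of its non-neutral pairs. Every large block offers some set. If $\tau$ has a single member inside $S$ and that member is offered by $S$, then $p_\tau(S)\ne2$.

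Let $\tau_0$ be the family of two-element blocks of $\pi$. None is neutral, by (a). Let $n_\pm$ be the number with sign $\pm$. In each case below, Lemma~\ref{localh} shows that the chosen $\tau$ satisfies \eqref{witness}.
\begin{enumerate}
\item \textbf{Neither $n_+$ nor $n_-$ equals 1.} Take $\tau=\tau_0$.
\item \textbf{$n_\epsilon=1$ and $n_{-\epsilon}\ne1$.} If a large block offers a set of sign $\epsilon$, add that set to $\tau_0$. Otherwise, as (b) fails, some block $S$ is a triple of sign $-\epsilon$ containing a pair $T$ of sign $\epsilon$. If $n_{-\epsilon}\ge2$, take $\tau=\tau_0\cup\{S,T\}$. If $n_{-\epsilon}=0$, there is another large block, as (c) fails. It offers a set $T'$, necessarily of sign $-\epsilon$. Take $\tau=\tau_0\cup\{S,T,T'\}$.
\item \textbf{$n_+=n_-=1$.} If a non-neutral large block $S$ contains a pair $T$ of the opposite sign, take $\tau=\tau_0\cup\{S,T\}$. Otherwise, as (b) fails, both signs are offered. If they are offered by different blocks, add one set of each sign from these blocks. If not, there is only one large block $S$, and it is neutral. As (d) fails, $|S|\ge5$. Add the two disjoint pairs in $S$ with the largest and the smallest orders. They have opposite signs, and $p_\tau(S)=|S|-2\ge3$.\qedhere
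\end{enumerate}
\end{proof}

\subsection{The flats with the CKgP}
The main step of the next proof imposes linear conditions on plane cubics, an idea from \cite{bel,cl}.

\begin{proposition}\label{ksckgp}
If $N\geq1$ and $j+2<w(N)$, then $\cE^j_{Y_1(N)}$ has the CKgP.
\end{proposition}
\begin{proof}
For $N=1$ we have $j\le9$. The stack $\overline{\mathcal M}_{1,j+1}$ has the CKgP \cite[\S5]{cl}, and $\cE^j$ is a proper image of an open subset of it. For $N\ge5$, the space is either a rational curve or the universal curve over $Y_1(5)$ or $Y_1(6)$. The latter two are open in smooth projective rational surfaces \cite{bea}, so they have the CKgP.

For $N=2,3,4$, put $r=6-N$ and consider the following plane cubics, with parameter $t\in\mathbb A^r$:
\begin{align*}
N=2:&\quad y^2=x\,(t_1+t_2x+t_3y+t_4x^2),\\
N=3:&\quad x^3=y\,(t_1+t_2x+t_3y),\\
N=4:&\quad x^2=y(y+1)\,(t_1+t_2x).
\end{align*}
Let $\mathcal C$ be the family of smooth projective members, over an open set $G\subset\mathbb A^r$. The function $x$ has a single pole, of order two, which we take as the origin $O$. The point $P=(0,0)$ has order $N$. The monomials multiplying the $t_a$ in the last factor form a basis of $H^0(\mathcal O(rO))$. The points at infinity, and the zeros of the factor $x$, $y$ or $y(y+1)$ respectively, are multiples of $P$.

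We show by induction that the fiber power $\mathcal C^j$ has the CKgP for $j\le r$. Remove the loci where one of the $j$ points is a multiple of $P$, where two points coincide, or where the points sum to zero. These are unions of copies of $\mathcal C^{j-1}$. On the complement, the points impose independent conditions on $H^0(\mathcal O(rO))$ by Riemann--Roch, and hence independent affine-linear conditions on $t$. So the complement is open in an affine bundle over an open subset of $\mathbb A^{2j}$. This completes the induction.

An elliptic curve with a point of order $N=2,3,4$ and a nonzero invariant differential has the respective normal form
\begin{gather*}
y^2=x^3+a_2x^2+a_4x,\qquad y^2+a_1xy+a_3y=x^3,\\
y^2+a_1(x+a_2)y=x^2(x+a_2).
\end{gather*}
These belong to our families, the last one in the coordinates $x$ and $y/(a_1(x+a_2))$. So the finite cover $\widetilde Y_1(N)\to Y_1(N)$ factors through $G$. Given a class on $\cE^j_{Y_1(N)}\times W$, pull it back to $\mathcal C^j\times W$ and write it as a sum of exterior products. Pulling back further to the finite cover and pushing forward proves the CKgP for $j\le r$.

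The case $N=2$, $j=5$ remains. Let $\iota_a$ be inversion in the $a$-th factor. By Lemma~\ref{ks}(1), the diagonal and the antidiagonal of $\cE^2$ sum to $2[0\times\cE]+2[\cE\times0]$. So for a class $\alpha$ on $\cE^5\times W$, the case $j=4$ shows that $\alpha+\iota_a^*\alpha$ is a sum of exterior products. On the stack $\cE^5_{Y_1(2)}$, the map $\iota_1\cdots\iota_5$ is isomorphic to the identity. Hence $\alpha\equiv-\alpha$ modulo exterior products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Clearly (i) implies (ii).

Assume (iii). The partition into singletons is essential, so $n\le11$, and $n\le10$ if $\mu=0$. Thus a partition with $d_\pi=0$ has at most ten blocks, and its flat has the CKgP by Proposition~\ref{ksckgp}. Any other flat with $e_F\ne0$ has essential type $\pi$, by Proposition~\ref{occur}. It is $\cE^{|\pi|-2}_{Y_1(N)}$ with $N\mid d_\pi$. Since $|\pi|<w(d_\pi)\le w(N)$, it too has the CKgP. By Proposition~\ref{decomposition}(2) and Corollary~\ref{generation}(2), $\overline{\cB}$ has the CKgP. So the cycle class map is an isomorphism, and Theorem~\ref{main}(1) gives (i).

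Suppose that (iii) fails for $\pi$. If $d_\pi\ge2$, let $F$ be the component of \eqref{flats} with $N=d_\pi$. Then $e_F\ne0$ by Proposition~\ref{occur}. If $d_\pi\le1$, then either $n\ge12$, or $\mu=0$ and $n\ge11$. In this case let $F$ be the image of a component of $\cB^{\rt}$. Then $e_F=1$, and $F$ has relative dimension at least ten over its modular curve.

In both cases, Lemma~\ref{ks}(4) gives a nonzero class of type $(j,0)$ in $W_jH^j(F)$ with $j>0$. By Proposition~\ref{decomposition}(2), the lowest weight cohomology of $\cB^{\rt}$ has a nonzero class of type $(j+i,i)$ for some $i$. This class lifts to $\oB$, so (ii) fails.
\end{proof}

\subsection{Examples}
\begin{corollary}\label{cases}
Let $g=1$ and $\mu\ne0$, and put $d=\gcd(\mu)$.
\begin{enumerate}
\item If $n=3$, then $CH^*(\oB)\cong H^*(\oB)$ exactly when $d\le6$.
\item If $n=4$, this holds exactly when $d\le4$ and every $|m_i|$ lies in $\{0,\ldots,10,12\}$.
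\item If $n\ge4$ and $m_1,\ldots,m_{n-1}>0$, it holds exactly when $n\le11$ and $|m_n|\in\{3,\ldots,10,12\}$.
\end{enumerate}
When the condition in (1) or (2) holds, the ring of each component of $\oB$ is generated by boundary divisors.
\end{corollary}
\begin{proof}
For $n\le4$, every partition that has a two-element block and $d_\pi\ne0$ is inessential. This gives (1) and (2). The last assertion follows from hard Lefschetz, since $\dim\oB\le3$.

In (3), necessity follows from the partition into singletons and the partition $\{[n-1],\{n\}\}$. Conversely, a partition with at least two blocks satisfies $|\pi|\le1+12/d_\pi$. This is less than $w(d_\pi)$ unless $d_\pi$ is $1$ or $11$. The first case is covered by $n\le11$. In the second, one block has orders $(1,-12)$, and $\pi$ is inessential by (b).
\end{proof}

In particular, the genus 0 theorem holds verbatim for all the signatures $(1,m,-m-1)$ with $m\geq1$, which were singled out in \cite{dev24} as beyond the method used there.

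\begin{example}\label{notdivisors}
Let $\mu=(2,1,1,-1,-1,-2)$. Every partition has $d_\pi\le4$, and $|\pi|\le3$ if $d_\pi\ge3$. So $\oB$ is connected and $CH^*(\oB)\cong H^*(\oB)$. We show that this ring is not generated by boundary divisors.

Let $S=\{1,2,3\}$ and $T=\{4,5,6\}$. There are two flats of type $\{S,T\}$, namely $Y_1(2)$ and $Y_1(4)$. Over either flat, every tree has a unique level structure, and the fiber of $f$ is $\overline M_{0,4}\times\overline M_{0,4}$. The boundary divisors meeting such a fiber are the one-edge divisors $D_I$ with $I\subset S$ or $I\subset T$. They are irreducible, by \eqref{flats} and Proposition~\ref{param}, and near the fibers they are the pullbacks of the divisors $\delta_I$. So a polynomial in boundary divisors has the same restriction to both fibers. However, the component of $D_S\cap D_T$ over $Y_1(4)$ restricts to the nonzero class $\psi\otimes\psi$ on one fiber and to zero on the other.
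\end{example}

\section{Finiteness in higher genus}\label{highergenus}
Let $g\ge2$. Following \cite{dg}, we push forward a class from a genus 1 level and detect it with the self-intersection formula.

\begin{lemma}\label{chain}
Let $S,J\subset[n]$ be disjoint, with $m_j=0$ for $j\in J$. Let $0\le h\le g-2$ with $(h,|S|)\ne(0,2)$, and put $a=m_S-2h$. Assume that one of the following holds:
\begin{itemize}
\item $a\ge2$ and all orders in $S$ are non-negative;
\item $a\le-2$, $h=0$ and all orders in $S$ are negative.
\end{itemize}
If $|J|+2\ge w(|a|)$, then $H^{p,q}(\oB)\ne0$ for some $p\ne q$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the chain with the following three vertices:
\begin{itemize}
\item $v_1$ has genus $g-1-h$, the markings outside $S\cup J$, and order $a-2$ at its node;
\item $v_2$ has genus 1, the markings $J$, and orders $-a$ and $a$ at its nodes;
\item $v_3$ has genus $h$, the markings $S$, and order $-a-2$ at its node.
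\end{itemize}
If $(h,|S|)=(0,1)$, we place the marking of $S$ on $v_2$ and omit everything with index 3 below. The levels descend along the chain if $a>0$ and ascend if $a<0$. In the first case, the GRC follows from the residue theorem on $v_2$ and $v_3$. In the second it is vacuous.

A stratum of positive genus is empty only if it has exactly one pole and that pole is simple. So the three level strata are non-empty. Choose components $B_1,B_2,B_3$ of their compactifications, with $B_2$ birational to $\cE^{|J|}_{Y_1(|a|)}$. The components $B_1$ and $B_3$ have positive dimension. By Lemma~\ref{ks}(4), $B_2$ carries a nonzero holomorphic $j$-form $\alpha$ with $j>0$.

By \cite[Prop.~4.4 and 5.1]{cmz}, a smooth component $\iota:Z\hookrightarrow\overline{\cB}$ of $D_\Gamma$ and the product $B_1\times B_2\times B_3$ have a common finite cover. Let $Z'$ be a smooth projective variety mapping onto this cover with finite degree. The form $\alpha$ pulls back to a holomorphic form $\alpha_Z$ under the rational map $Z\dashrightarrow B_2$ that extracts the middle component. We have
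\[\iota^*\iota_*\alpha_Z=\alpha_Z\,\nu_1\nu_3,\]
where $\nu_i$ is the Chern class of the normal direction attached to the edge at $v_i$.

The normal bundle formula (\cite[\S7]{cmz}; see also \cite[\S2]{dg}) writes $\nu_i$ on $Z'$ as a class from $B_2$ plus a class $\nu_i'$ from $B_i$. Here $-\nu_i'$ is a positive multiple of the $\psi$-class at the node, plus an effective divisor. A $\psi$-class has positive degree on every complete curve in $\overline M_{g',n'}$ that meets the interior. So $\nu_i'A_i^{\dim B_i-1}<0$ for an ample class $A_i$ on $B_i$. Consequently, the pushforward of
\[\alpha_Z\,\nu_1\nu_3\,A_1^{\dim B_1-1}A_3^{\dim B_3-1}\]
from $Z'$ to $B_2$ is a nonzero multiple of $\alpha$. Hence $\iota_*\alpha_Z\ne0$. This class has type $(j+c,c)$, where $c=\codim\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
If the cycle class map is surjective, the hypotheses of Lemma~\ref{chain} can never hold. We take $J=\emptyset$ and $h=0$ unless stated otherwise. The choice $S=\{i\}$ gives $|m_i|\le12$. Taking $S$ to be the set of all poles shows that there are at most 12 poles.

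Let $S_+$ be the set of markings of positive order, so that $m_{S_+}\ge2g-2$. If $|S_+|\ne2$, the choice $S=S_+$ gives $m_{S_+}\le12$. Then $g\le7$, and there are at most $12+10$ nonzero orders. If $|S_+|=2$, there are at most 14 nonzero orders. In that case, for $g\ge3$ the choice $S=S_+$ and $h=1$ gives $m_{S_+}\le14$, so $g\le8$.

Finally, suppose that seven markings have order zero. Let $J$ consist of six of them. Let $S=S_+$, with the seventh added if $|S_+|=2$. Since $w(a)\le8$ for $a\ge2$, Lemma~\ref{chain} applies, a contradiction. Hence $n\le22+6$.
\end{proof}

\begin{thebibliography}{CGHMS25}
\bibitem[BCGGM]{bcggm} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.
\bibitem[Bea82]{bea} A.~Beauville, \emph{Les familles stables de courbes elliptiques sur $\mathbb P^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982).
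\bibitem[Bel98]{bel} P.~Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, PhD thesis, University of Chicago, 1998.
\bibitem[CGHMS25]{cghms} D.~Chen, S.~Grushevsky, D.~Holmes, M.~M\"oller and J.~Schmitt, \emph{A tale of two moduli spaces: logarithmic and multi-scale differentials}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025).
\bibitem[CH00]{ch} A.~Corti and M.~Hanamura, \emph{Motivic decomposition and intersection Chow groups I}, Duke Math. J. 103 (2000).
\bibitem[CL22]{cl} S.~Canning and H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.
\bibitem[CMZ22]{cmz} M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{The Chern classes and the Euler characteristic of the moduli spaces of abelian differentials}, Forum Math. Pi 10 (2022).
\bibitem[Dev24]{dev24} P.~Devkota, \emph{Cohomology of moduli space of multiscale differentials in genus 0}, arXiv:2410.21431.
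\bibitem[Dev26]{dev26} P.~Devkota, \emph{Tautological ring of the strata of differentials in genus one}, arXiv:2612.23228.
\bibitem[DG26]{dg} P.~Devkota and S.~Grushevsky, \emph{Non-trivial and non-tautological cohomology of strata of differentials}, with an appendix joint with D.~Chen and M.~M\"oller, arXiv:2602.22353.
\bibitem[DL26]{dl} P.~Devkota and M.~Lee, \emph{Cohomology ring of the strata of holomorphic differentials of genus 3}, arXiv:2610.17985.
\bibitem[Dri73]{dri} V.~Drinfeld, \emph{Two theorems on modular curves}, Funct. Anal. Appl. 7 (1973).
\bibitem[DS05]{ds} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Springer, 2005.
\bibitem[Dup16]{dup} C.~Dupont, \emph{Purity, formality, and arrangement complements}, Int. Math. Res. Not. (2016).
\bibitem[Pet14]{pet} D.~Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. 163 (2014).
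\bibitem[Sta92]{sta} R.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992).
\bibitem[Tot14]{tot} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014).
\bibitem[Vis89]{vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989).
\bibitem[Yuz97]{yuz} S.~Yuzvinsky, \emph{Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and sums over trees}, Invent. Math. 127 (1997).
\bibitem[Zuc79]{zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
\end{thebibliography}
\end{document}
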